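\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hypothesis}{Clique Hypothesis}
\newcommand{\gcon}{G_{\mathrm{conn}}}
\newcommand{\gcov}{G_{\mathrm{cov}}}
\newcommand{\prob}{\textsc{PartialConRBDS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\core}{core}

\title{Optimal FPT Approximation Schemes for\\ Connected Maximum Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In connected maximum coverage, the sets of a set system are the vertices of a graph, and we seek at most $k$ of them that induce a connected subgraph and cover $t$ elements. For $K_{d,d}$-free incidence graphs, Inamdar et al.\ (ITCS 2026) cover $(1-\eps)t$ elements with $k$ sets in time $2^{O(k^2d/\eps)}n^{O(1)}$, and $t$ elements with $(1+\eps)k$ sets in time $2^{O(kd(k^2+\log d))}n^{O(1/\eps)}$.

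\medskip\noindent\textbf{Algorithms.}
We reduce these running times to $(k/\eps)^{O(dk)}n^{O(1)}$ and $k^{O(dk)}n^{1/\eps+O(1)}$. Both algorithms are deterministic, allow weighted elements, and work on the larger class of incidence graphs of semi-ladder index $O(d)$.

\medskip\noindent\textbf{Lower bounds.}
On this larger class, the exponents $dk\log(k/\eps)$ and $dk\log k$ are optimal up to constant factors, assuming the randomized, nonuniform form of $\mathsf{FPT}\ne\mathsf{W[1]}$. The first lower bound holds for all $d\ge2$, all large $k$ and all small $\eps$, even if any two of these are fixed. For $\eps\le1/k$ it holds on $K_{d,d}$-free instances.
\end{abstract}

\section{Introduction}

\textsc{Max Coverage} asks for $k$ sets of a set system with the largest union. The greedy ratio $1-1/e$ is the best possible in polynomial time unless $\mathsf P=\mathsf{NP}$~\cite{Feige}, but structured set systems admit approximation schemes parameterized by $k$. Marx~\cite{Marx08} gave one for \textsc{Partial Vertex Cover}, and its parameter dependence was later reduced to $(1/\eps)^{O(k)}$~\cite{Man19,SF}. Jain et al.~\cite{Jain} obtained $(dk/\eps)^{O(dk)}$ for $K_{d,d}$-free incidence graphs; see also~\cite{Man25}. Kundu, Saha, Saurabh and Upasana~\cite{KSSU} treated weighted instances of semi-ladder index $d$. Their results include a randomized scheme with dependence $(k/\eps)^{O(dk)}$ under a matroid constraint, and an algorithm with dependence $k^{O(dk)}$ that meets the coverage target with one extra set. For VC-dimension $d$, the scheme of~\cite{BKL} has been improved to $2^{\widetilde O(dk/\eps)}$~\cite{BCM,KSSU}. The ETH-based lower bound $(1/\eps)^{\Omega(k)}$ of~\cite{Man19} does not account for the $k$ in the base or the $d$ in the exponent of these bounds.

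\paragraph{Connectivity constraints.}
Connected versions of coverage were first studied in the polynomial-time setting~\cite{DD,HR,KPS}. Inamdar, Jana, Kundu, Lokshtanov, Saurabh and Zehavi~\cite{Source} put them in a common model and gave the two parameterized schemes quoted in the abstract. These are much slower than their unconstrained counterparts, and the first open problem of~\cite{Source} is to speed them up. We show that the unconstrained parameter dependence can be achieved under an arbitrary connectivity constraint, and we prove matching lower bounds.

\subsection{The Model}

We use the model of~\cite{Source}, with weights added.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Partial Connected Red-Blue Dominating Set} (\prob)

\smallskip
\textbf{Input:} An instance $\cI$ consisting of a \emph{connectivity graph} $\gcon$ on a set $R$, a bipartite \emph{coverage graph} $\gcov$ on $R\uplus B$, weights $w:B\to\mathbb Q_{\ge0}$, a budget $k$, and a target $t\ge0$.

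\textbf{Question:} Is there $S\subseteq R$ with $|S|\le k$, $\gcon[S]$ connected, and $w(N_{\gcov}(S))\ge t$?
\end{minipage}}
\end{center}

We write $N(\cdot)$ for neighborhoods in $\gcov$, and call $S$ \emph{connected} if $\gcon[S]$ is connected. An \emph{$(\alpha,\beta)$-approximation} either returns a connected $S$ with $|S|\le\alpha k$ and $w(N(S))\ge\beta t$, or correctly reports that $\cI$ is a no-instance.

\begin{definition}[cores and depth]
The \emph{core} of a nonempty set $P\subseteq R$ is $\core(P)=\bigcap_{v\in P}N(v)$. The \emph{depth} of $\gcov$ is the largest $j$ for which there is a chain of cores $C_0\subsetneq C_1\subsetneq\dots\subsetneq C_j$.
\end{definition}

Essentially the same parameter is used in~\cite{Gui,KSSU}. It is at most the semi-ladder index of~\cite{FPST}, and it is less than $2d$ for $K_{d,d}$-free graphs (Observation~\ref{obs:depth}).

\subsection{Our Algorithmic Results}

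Throughout, $k\ge2$, $d\ge1$ and $0<\eps<1$.

\begin{theorem}\label{thm:epas}
On instances of depth at most $d$, \prob{} has a deterministic $(1,1-\eps)$-approximation with running time $(k/\eps)^{O(dk)}\cdot|\cI|^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:pas}
On instances of depth at most $d$, \prob{} has a deterministic $(1+\eps,1)$-approximation with running time $k^{O(dk)}\cdot|R|^{1/\eps}\cdot|\cI|^{O(1)}$.
\end{theorem}

Both bounds hold in particular for $K_{d,d}$-free coverage graphs. Theorem~\ref{thm:epas} lowers the exponent $dk\cdot(k/\eps)$ of~\cite[Theorem~1]{Source} to $dk\log(k/\eps)$. Theorem~\ref{thm:pas} lowers the exponent $dk(k^2+\log d)$ of~\cite[Theorem~2]{Source} to $dk\log k$.

\subsection{Our Lower Bounds}

We assume $\mathsf{FPT}\ne\mathsf{W[1]}$ in its version for randomized algorithms that may depend on the parameter.

\begin{hypothesis}
There is no constant $c$ such that, for every fixed $r$, the $r$-\textsc{Clique} problem on $n$-vertex graphs has a bounded-error algorithm with running time $O(n^c)$.
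\end{hypothesis}

A bound in three parameters could be tight for only one way of letting them grow, so we quantify over these ways. Put $\Lambda=dk\log(k/\eps)$. A \emph{regime} is a sequence of triples $(k,d,\eps)$ whose $j$-th term is computable in time $j^{O(1)}$ and satisfies $j\le\Lambda\le2j$ for all large $j$. For example, one may fix any two parameters and vary the third, or fix $d$ and take $\eps=1/k$. An algorithm \emph{for a regime} must handle, for each of its triples, the instances of budget at most $k$ and depth at most $d$.

\begin{theorem}\label{thm:lower}
Assume the Clique Hypothesis. For all integers $c,\alpha\ge1$ there are $\delta,\eps_0>0$ and $k_0$ such that the following hold, even for unit weights.
\begin{enumerate}
\item[(i)] No regime with $k\ge k_0$, $d\ge2$ and $\eps\le\eps_0$ has a $(1,1-\eps)$-approximation with running time $O((k/\eps)^{\delta dk}|\cI|^c)$.
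\item[(ii)] If $\eps\le1/k$ throughout the regime, then (i) holds even when $\gcov$ is also $K_{d,d}$-free.
\item[(iii)] For no fixed $d\ge2$ is there an $(\alpha,1)$-approximation for depth at most $d$ with running time $O(k^{\delta dk}|\cI|^c)$.
\end{enumerate}
\end{theorem}

Thus the parameter dependence in Theorems~\ref{thm:epas} and~\ref{thm:pas} is optimal for the class on which they are stated. Moreover, depth cannot be replaced by VC-dimension in Theorem~\ref{thm:epas} (Proposition~\ref{prop:vc}).

The hard instances for $\eps>1/k$ and for (iii) contain many red vertices with equal neighborhoods, so they are not $K_{d,d}$-free. For $K_{d,d}$-free instances and fixed $\eps$ we prove less: a scheme with dependence $k^{o(k)}$ would give a subexponential approximation scheme for the independence number of subcubic graphs (Proposition~\ref{prop:is}).

\section{Technical Overview of Our Main Results}

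\paragraph{Overview of Theorem~\ref{thm:epas}.}
The algorithm of~\cite{Source} replaces coverage by additive vertex weights. We keep the coverage function and compress families of partial solutions, as in the method of representative families~\cite{FLPS}. Bounded depth implies that any family of partial solutions has a subfamily of relative size $(\eps/k)^{O(dk)}$ in which each blue vertex is dominated by all members or by very few. In such a subfamily, a few members of the heavier half can stand in for the whole lighter half. We record these, discard the lighter half, and repeat. This peeling follows the spread approximation method of Kupavskii and Zakharov~\cite{KZ}. The exchange step is an approximate form of the sunflower rule, which Manurangsi~\cite{Man25} applies to single vertices of biclique-free instances.

\paragraph{Overview of Theorem~\ref{thm:pas}.}
As in~\cite{Source}, we guess about $1/\eps$ centers of the solution, so that one extra vertex can be attached by a short path. If no extra vertex completes an approximate solution, then that solution overlaps an optimal one substantially. We use the overlap to enlarge a core known to lie in the neighborhood of a solution vertex. This can happen only $dk$ times; growth of intersections is also the measure of progress in~\cite{KSSU}.

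\paragraph{Overview of Theorem~\ref{thm:lower}.}
On a universe of size $\Theta(dk\log k)$ there is a family of \emph{tiles} of size $\Theta(d\log k)$, any two sharing fewer than $d$ elements, such that every subset of the universe is almost a union of $O(k)$ tiles. Hence instances of depth $d$ can simulate arbitrary set systems on that universe. For $\eps\le1/k$, a second gadget uses two red vertices to compare two strings of $\Theta(d\log(1/\eps))$ bits.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\log$ has base two. We use the Chernoff bound $\Pr[X\le\mu/2]\le e^{-\mu/8}$ for a binomial variable $X$ with mean $\mu$. The \emph{semi-ladder index} of $\gcov$ is the largest $j$ for which there are $v_1,\dots,v_j\in R$ and $b_1,\dots,b_j\in B$ such that each $v_i$ is adjacent to $b_1,\dots,b_{i-1}$ but not to $b_i$.

\begin{observation}\label{obs:depth}
(a) The depth is at most the semi-ladder index. (b) A $K_{d,d}$-free graph has depth less than $2d$. (c) If $|N(u)\cap N(v)|<d$ for all $u,v\in R$ with $N(u)\ne N(v)$, then the depth is at most $d$.
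\end{observation}

\begin{proof}
Take a chain of cores $C_0\subsetneq\dots\subsetneq C_j$ with $j\ge1$, and pick $b_i\in C_i\setminus C_{i-1}$. As $C_{i-1}$ is a core, some $v_i$ has $C_{i-1}\subseteq N(v_i)$ and $b_i\notin N(v_i)$. This proves (a). If $j\ge2d$, then $v_{d+1},\dots,v_{2d}$ and $b_1,\dots,b_d$ form a $K_{d,d}$, which proves (b). For (c), take $u$ with $C_j\subseteq N(u)$. Then $N(u)\ne N(v_j)$, and both sets contain $b_1,\dots,b_{j-1}$.
\end{proof}

\section{$(1,1-\eps)$-approximation for \prob}

Fix an instance of depth at most $d$. In this section a \emph{family} is a nonempty collection of nonempty subsets of $R$, each of size at most $k$. For $Y\subseteq B$ put $\varphi(Y)=\min\{t,w(Y)\}$.

\begin{definition}[approximate representation]
A subfamily $\cX'\subseteq\cX$ \emph{$\delta$-represents} $\cX$ if, for every $X\in\cX$ and $Y\subseteq B$, there is $X'\in\cX'$ with
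\[
\varphi(N(X')\cup Y)\ge\varphi(N(X)\cup Y)-\delta t .
\]
\end{definition}

\subsection{Step 1: Finding a Spread Subfamily}

A family $\cY$ is \emph{$\rho$-spread} if each $b\in B$ lies in $N(X)$ either for all $X\in\cY$ or for at most $\rho|\cY|$ of them.

\begin{lemma}\label{lem:spread}
Given a family $\cX$ and $0<\rho<1$, one can find in polynomial time a $\rho$-spread subfamily of size at least $(\rho/k)^{dk}|\cX|$.
\end{lemma}

\begin{proof}
Write each member as a tuple $(x_1,\dots,x_k)$, repeating vertices if necessary. Start with $\cY=\cX$, and let $P_i$ denote the set of $i$-th entries of the current members of $\cY$.

Suppose some $b$ is dominated by more than $\rho|\cY|$ members, but not by all. Then $b$ lies in none of the cores $\core(P_i)$. For some $i$, more than $(\rho/k)|\cY|$ members have $b\in N(x_i)$. Keep only these members. Now $\core(P_i)$ has gained $b$, and none of the $k$ cores has lost a vertex. Each core can grow at most $d$ times, so the process stops within $dk$ steps.
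\end{proof}

\subsection{Step 2: Computing a Representative Family}

\begin{lemma}\label{lem:rep}
Given a family $\cX$ and $0<\delta<1$, one can compute in time $(|\cX|+|\cI|+k/\delta)^{O(1)}$ a subfamily of size $(k/\delta)^{O(dk)}\log(2|R|)$ that $\delta$-represents $\cX$.
\end{lemma}

\begin{proof}
If some $X\in\cX$ has $w(N(X))\ge t$, return $\{X\}$. So assume that $w(N(X))<t$ for all $X\in\cX$. We only need to consider sets $Y$ with $w(Y)<t$, since otherwise any $X'$ will do. Put $p=\lceil2/\delta\rceil$ and $\rho=\delta/(4p)$. We repeat the following round until no member of $\cX$ remains.

\smallskip\noindent\emph{One round.}
Apply Lemma~\ref{lem:spread} to the remaining members to obtain a $\rho$-spread family $\cY$, and let $C=\bigcap_{X\in\cY}N(X)$. Sort $\cY$ by nondecreasing $w(N(X))$. Let $\cY^-$ consist of the first $\lceil|\cY|/2\rceil$ members and $\cY^+$ of the last $\lceil|\cY|/2\rceil$. Each $b\notin C$ is dominated by at most a $2\rho$ fraction of $\cY^+$.

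Choose $X_1,\dots,X_p\in\cY^+$ in turn, with repetition allowed. The set $Z_i=\bigcup_{j<i}N(X_j)\setminus C$ has weight at most $pt$. By averaging over $\cY^+$, we can choose $X_i$ with
\begin{equation}\label{eq:overlap}
w(N(X_i)\cap Z_i)\le2\rho pt=\delta t/2 .
\end{equation}
Add $X_1,\dots,X_p$ to the output, and delete $\cY^-$ from the remaining members.

\smallskip\noindent\emph{Correctness.}
Fix $X\in\cX$ and $Y$ with $w(Y)<t$, and consider the round in which $X$ is deleted. The sets $D_i=N(X_i)\setminus(C\cup Z_i)$ are pairwise disjoint, so $w(D_i\cap Y)\le t/p\le\delta t/2$ for some $i$. Together with \eqref{eq:overlap}, this gives $w((N(X_i)\cap Y)\setminus C)\le\delta t$. Since $w(N(X_i))\ge w(N(X))$ and $C\subseteq N(X)$,
\begin{align*}
w(N(X_i)\cup Y)&=w(N(X_i))+w(Y\setminus N(X_i))\\
&\ge w(N(X))+w(Y\setminus C)-\delta t\ \ge\ w(N(X)\cup Y)-\delta t .
\end{align*}
The same inequality follows for $\varphi$. Nothing is ever removed from the output, so later rounds add no error.

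\smallskip\noindent\emph{Size and running time.}
Each round deletes at least a $\frac12(\rho/k)^{dk}$ fraction of the remaining members, and $|\cX|\le|R|^k$. The output therefore has at most $p\,(1+2(k/\rho)^{dk}k\ln|R|)$ members, where $\rho\ge\delta^2/12$. There are also at most $|\cX|$ rounds, which gives the time bound.
\end{proof}

\subsection{Step 3: Dynamic Programming over Connected Sets}

Put $\delta=\eps/k$. For $v\in R$ and $j\in[k]$, let $\cC[v,j]$ be the family of connected sets of size at most $j$ that contain $v$. Set $\cF[v,1]=\{\{v\}\}$. For $j=2,\dots,k$ and every $v$, form
\[
\cG[v,j]=\cF[v,j-1]\ \cup\bigcup_{uv\in E(\gcon)}\ \bigcup_{i=1}^{j-1}\{X_1\cup X_2: X_1\in\cF[v,i],\ X_2\in\cF[u,j-i]\},
\]
and obtain $\cF[v,j]$ by applying Lemma~\ref{lem:rep} to $\cG[v,j]$. The sets $X_1$ and $X_2$ may overlap. By induction, $\cF[v,j]\subseteq\cG[v,j]\subseteq\cC[v,j]$.

\begin{lemma}\label{lem:dp}
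The family $\cF[v,j]$ $(j-1)\delta$-represents $\cC[v,j]$.
\end{lemma}

\begin{proof}
We use induction on $j$; the case $j=1$ is trivial. Fix $X\in\cC[v,j]$ and $Y\subseteq B$. It suffices to find a replacement for $X$ in $\cG[v,j]$ that loses at most $(j-2)\delta t$, since passing to $\cF[v,j]$ loses at most $\delta t$ more.

If $|X|<j$, then $\cF[v,j-1]$ contains such a replacement. Otherwise, delete an edge $uv$ incident with $v$ from a spanning tree of $\gcon[X]$. This splits $X$ into $X_1\in\cC[v,i]$ and $X_2\in\cC[u,j-i]$ for some $1\le i<j$. Apply the induction hypothesis to $X_1$ and $Y\cup N(X_2)$ to get $X_1'\in\cF[v,i]$. Then apply it to $X_2$ and $Y\cup N(X_1')$ to get $X_2'\in\cF[u,j-i]$. The set $X_1'\cup X_2'$ lies in $\cG[v,j]$, and the loss is at most $((i-1)+(j-i-1))\delta t=(j-2)\delta t$.
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:epas}]
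Return any $S\in\bigcup_v\cF[v,k]$ with $w(N(S))\ge(1-\eps)t$, and report a no-instance if there is none. Lemma~\ref{lem:dp} with $Y=\emptyset$ shows that such an $S$ exists in a yes-instance. Each $\cF[v,j]$ has size $(k/\eps)^{O(dk)}\log(2|R|)$, so each $\cG[v,j]$ has size $(k/\eps)^{O(dk)}|R|^{O(1)}$. We call Lemma~\ref{lem:rep} at most $k|R|$ times, and the running time follows.
\end{proof}

\subsection{Extension to a Group Steiner Version}

\begin{lemma}\label{lem:group}
Suppose we are also given \emph{groups} $P_1,\dots,P_m\subseteq R$. In time $2^{O(m)}(k/\eps)^{O(dk)}|\cI|^{O(1)}$, we can either find a connected set $S$ that meets every group and has $|S|\le k$ and $w(N(S))\ge(1-\eps)t$, or correctly report that no solution of $\cI$ meets every group.
\end{lemma}

\begin{proof}
The \emph{type} of $X$ is $\{i:X\cap P_i\ne\emptyset\}$. In Step~3, apply Lemma~\ref{lem:rep} separately to the members of each type. This multiplies the size bound for $\cF[v,j]$ by $2^m$. The type of a union is the union of the types, so the induction in Lemma~\ref{lem:dp} now gives a replacement of the same type as $X$. At the end, consider only sets of type $[m]$.
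\end{proof}

\section{$(1+\eps,1)$-approximation for \prob}

\subsection{Reaching the Target with One Extra Vertex}

\begin{lemma}\label{lem:extra}
There is an algorithm that takes an instance $\cI$ of depth at most $d$ and a set $T\subseteq R$ with $|T|\le k$, and runs in time $k^{O(dk)}|\cI|^{O(1)}$. It either fails, or returns a connected set $S\supseteq T$ with $|S|\le k$ and a vertex $h\in R$ with $w(N(S\cup\{h\}))\ge t$. It does not fail if some solution of $\cI$ contains $T$.
\end{lemma}

\begin{proof}
A \emph{state} is a tuple $(R_1,\dots,R_k)$ of nonempty subsets of $R$. Starting from $(R,\dots,R)$, we process a state as follows.
\begin{enumerate}
\item Put $C=\bigcup_i\core(R_i)$ and $t'=\max\{0,t-w(C)\}$. Call Lemma~\ref{lem:group} with target $t'$, accuracy $1/(2k)$, and the weights on $C$ set to zero. The groups are $R_1,\dots,R_k$ and the singletons of $T$. If no set is returned, abandon this state. Otherwise let $S$ be the set returned, and put $Z=N(S)\setminus C$. Then $w(Z)\ge(1-\frac1{2k})t'$. Also $C\subseteq N(S)$, because $S$ meets every $R_i$.
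\item If some $h\in R$ has $w(N(S\cup\{h\}))\ge t$, stop and return $(S,h)$. Otherwise $0<w(Z)<t'$, and every $h\in R$ satisfies
\begin{equation}\label{eq:gain}
w(N(h)\setminus N(S))<t'-w(Z)\le t'/(2k).
\end{equation}
\item Call $v\in R$ \emph{heavy} if $w(N(v)\cap Z)\ge w(Z)/(2k)$. For each $i$, partition the heavy vertices of $R_i$ into parts $P_{i,1},P_{i,2},\dots$ as follows. Choose $b\in Z$ with the most neighbors among those not yet assigned, and let these neighbors form the next part. By averaging over $Z$, each part takes at least a $1/(2k)$ fraction of the unassigned heavy vertices. For every $i$ and $j$, recurse on the state in which $R_i$ is replaced by $P_{i,j}$.
\end{enumerate}
The algorithm fails if no state returns a pair.

\smallskip\noindent\emph{Running time.}
The core of $P_{i,j}$ contains $\core(R_i)$ and a vertex of $Z$, so it is strictly larger than $\core(R_i)$. Hence the recursion has depth at most $dk$. Give a state the potential $\Phi=\prod_i|R_i|^{1/k}$, so that $1\le\Phi\le|R|$. Since $|P_{i,j}|\le e^{-(j-1)/(2k)}|R_i|$, the potentials of its children sum to at most
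\[
\Phi\cdot k\sum_{j\ge0}e^{-j/(2k^2)}\le\Phi\cdot k(1+2k^2)\le3k^3\Phi .
\]
Thus level $\ell$ of the recursion has at most $(3k^3)^\ell|R|$ states. Each state has at most $2k$ groups and takes time $k^{O(dk)}|\cI|^{O(1)}$.

\smallskip\noindent\emph{Correctness.}
Let $S^\star=\{v_1,\dots,v_k\}\supseteq T$ be a solution, listed with repetitions if necessary. Call a state \emph{good} if $v_i\in R_i$ for all $i$. The initial state is good. A good state is not abandoned, since $S^\star$ meets all groups and $w(N(S^\star)\setminus C)\ge t'$.

Suppose a good state reaches step~3. Some $v_i$ has $w(N(v_i)\setminus C)\ge t'/k$. By \eqref{eq:gain}, $w(N(v_i)\cap Z)>t'/(2k)$, so $v_i$ is heavy. It therefore lies in some $P_{i,j}$, and the corresponding child is good. As the recursion is finite, some state returns a pair.
\end{proof}

\subsection{Connecting the Extra Vertex}

This last step is taken from~\cite{Source}.

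\begin{proof}[Proof of Theorem~\ref{thm:pas}]
Put $q=\lfloor\eps k\rfloor$. Every solution $S^\star$ has a subset $T$ with $|T|\le\lceil k/(q+1)\rceil\le\lceil1/\eps\rceil$ such that all of $S^\star$ is within distance $q$ of $T$ in $\gcon$. To see this, root a spanning tree of $\gcon[S^\star]$. While its height exceeds $q$, put into $T$ the ancestor at distance $q$ from a deepest leaf, and delete the subtree of that ancestor. Each such step deletes at least $q+1$ vertices. Finally, put the root into $T$.

We try every nonempty $T\subseteq R$ of size at most $\lceil k/(q+1)\rceil$. Delete from both graphs the red vertices at distance more than $q$ from $T$, which does not increase the depth, and apply Lemma~\ref{lem:extra}. If it returns $(S,h)$, output $S$ together with a shortest path from $h$ to $T$. This set is connected, has at most $k+q$ vertices, and dominates weight at least $t$. If every call fails, then $\cI$ is a no-instance by the first paragraph. There are at most $|R|^{\lceil1/\eps\rceil}$ calls.
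\end{proof}

\section{Lower Bounds}

All instances in this section have unit weights. The reductions in Sections~\ref{sec:large} and~\ref{sec:small} start from an instance $G$ of $r$-\textsc{Clique} with $n$ vertices, where $r\ge3$ is fixed. They also receive a triple $(k,d,\eps)$ with
\begin{equation}\label{eq:range}
d\ge2,\qquad k\ge\lambda^2,\qquad \lambda\log n\le dk\log(k/\eps)\le3\lambda\log n .
\end{equation}
Here $\lambda$ is any constant that is sufficiently large in terms of $r$ and $\alpha$, and $n$ is sufficiently large in terms of $\lambda$. Both reductions are randomized. They take time $O(n^{c_0})$ for an absolute constant $c_0\ge1$, which in particular does not depend on $r$.

\subsection{Hash Functions and Tiles}

The first tool is a standard greedy construction of a code.

\begin{lemma}\label{lem:hash}
Given an $n$-element set $V$ and integers $p\ge2$ and $L\ge1$, one can compute in time $(npL)^{O(1)}$ maps $h_1,\dots,h_L:V\to[p]$ such that any two distinct elements collide under at most $(L+2\log n)/\log p$ of them.
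\end{lemma}

\begin{proof}
Give weight $(p+1)^i$ to a pair that has collided $i$ times so far. Choose the next map greedily, one element at a time, so that the colliding pairs carry at most a $1/p$ fraction of the total weight. The total at most doubles with each map, so it ends at no more than $n^22^L$.
\end{proof}

The second tool is a partial Steiner system with small independence number. Probabilistic constructions of such systems are classical~\cite{KMRT,RS}. We need a version with growing block size.

\begin{lemma}[tiles]\label{lem:tiles}
For every $0<\eta<1$ there are $K_0,\beta>0$ with the following property. Let $H$ be a graph of maximum degree at most $3$ on a set $U$ of size $M$. Let $s\ge1$ and $g\ge2$ be integers such that $K=M/s\ge K_0$ and $s\le\beta g\log K$. In time $(M(2/\eta)^s)^{O(1)}$ one can sample a family of $s$-element subsets of $U$, called \emph{tiles}, such that
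\begin{enumerate}
\item[(a)] any two distinct tiles $F,F'$ satisfy $|F\cap N_H[F']|<g$, where $N_H[F']$ is the closed neighborhood;
\item[(b)] with probability at least $0.9$, every $W\subseteq U$ with $|W|\ge\eta M$ contains a tile.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=1/(4\log(16/\eta^2))$. Draw $\lceil16M(2/\eta)^s\rceil$ independent uniform $s$-element subsets. If $K_0\ge2/\eta$, a draw lies in a fixed $W$ of size at least $\eta M$ with probability at least $(\eta/2)^s$. So every such $W$ contains more than $8M$ draws, except with probability $2^Me^{-2M}\le1/20$.

Call an ordered pair of draws $(F,F')$ \emph{bad} if $|F\cap N_H[F']|\ge g$. A pair is bad with probability at most $\binom sg(4s/M)^g\le2^s(4/K)^g$. We have $M=sK\le2^sK^{g/2}$ and $(16/\eta^2)^s\le K^{g/4}$. Hence, for large $K_0$, the expected number of bad pairs is at most
\[
17^2M^2(8/\eta^2)^s(4/K)^g\le17^2M\,(4K^{-1/4})^g\le M/20 .
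\]
With probability at least $19/20$ there are at most $M$ bad pairs. Deleting one draw from each bad pair gives (a) and (b).
\end{proof}

\subsection{The Range $\eps>1/k$}\label{sec:large}

\begin{lemma}\label{lem:large}
There is $\eps_0=\eps_0(r,\alpha)>0$ with the following property. If \eqref{eq:range} holds and $\eps>1/k$, we can construct an instance with budget $k'\le k$ and depth at most $d$, in which $\gcon$ is a tree. If $G$ has an $r$-clique, it is a yes-instance with probability at least $0.9$. Otherwise, no connected set of size at most $\alpha k'$ dominates $(1-\eps_0)t$ blue vertices.
\end{lemma}

\begin{proof}
\emph{A set system on a small universe.}
We first create a gap by hashing, in the spirit of~\cite{KLM}. Put $\ell=\binom r2$, $b=\lceil\log n\rceil$ and $p=2^{108\alpha^2\ell^2}$. Take $h_1,\dots,h_b:V(G)\to[p]$ from Lemma~\ref{lem:hash}. Let $\mathcal J$ be the set of $K_r$-free simple graphs on $[p]$, and let $a=|\mathcal J|$, which is a constant. Put $B=[b]\times\mathcal J$ and $M=|B|=ab$. For each edge $uv$ of $G$, define
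\[
W_{uv}=\{(z,J)\in B:\ h_z(u)\text{ and }h_z(v)\text{ are equal or nonadjacent in }J\}.
\]
The $\ell$ sets given by the edges of an $r$-clique cover $B$, because every $J$ is $K_r$-free.

Now suppose that $G$ is $K_r$-free, and let $E'$ be a set of at most $3\alpha\ell$ edges. Their endpoints form at most $18\alpha^2\ell^2$ pairs, and each pair collides at most $3b/\log p$ times. So $h_z$ is injective on these endpoints for at least $b/2$ values of $z$. For such a $z$, the image of $E'$ is the edge set of some $J\in\mathcal J$, and $(z,J)$ lies in no $W_e$ with $e\in E'$. Therefore
\begin{equation}\label{eq:gap}
\Bigl|\bigcup_{e\in E'}W_e\Bigr|\le M-b/2 .
\end{equation}

\smallskip\noindent\emph{Construction.}
Put $\eps_0=1/(8a)$, $\eta=1/(8a\ell)$ and $s=\lceil3M/k\rceil$. By \eqref{eq:range}, $k\le M$ for large $n$. Hence $s\le4M/k$ and $K=M/s\ge k/4\ge\sqrt k$. Since $\eps>1/k$, we also have $\lambda\log n\le2dk\log k$, and so
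\[
s\le\frac{8a\log n}{k}\le\frac{32a}{\lambda}\,d\log K .
\]
For large $\lambda$, Lemma~\ref{lem:tiles} therefore applies to the edgeless graph on $B$ with $g=d$. Also $(2/\eta)^s\le n$, because $k\ge\lambda^2$.

The tree $\gcon$ has a root and, for each edge $e$ of $G$, a \emph{leg}: a path of $L=\lceil M/(s\ell)\rceil$ new vertices hanging from the root. For every tile $F\subseteq W_e$, attach to the far end of this leg a leaf whose neighborhood in $\gcov$ is $F$. All other red vertices have empty neighborhoods. By Observation~\ref{obs:depth}(c), the depth is at most $d$. Set
\[
k'=1+\ell L+\lfloor M/s\rfloor,\qquad t=\lceil M-b/8\rceil .
\]
Then $k'\le1+\ell+2k/3\le k$ and $k'\le3\ell L$.

\smallskip\noindent\emph{Completeness.}
Suppose that $G$ has an $r$-clique and that Lemma~\ref{lem:tiles}(b) holds. Select the root and the legs of the $\ell$ clique edges. While one of their sets $W_e$ has at least $\eta M$ undominated elements, select a leaf on the leg of $e$ whose tile consists of such elements. The selected tiles are disjoint, so there are at most $M/s$ of them. At the end, fewer than $\ell\eta M=b/8$ elements are undominated.

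\smallskip\noindent\emph{Soundness.}
A connected set with tile leaves on two or more legs contains those legs entirely. So a connected set of size at most $\alpha k'$ has tile leaves on at most $3\alpha\ell$ legs. If $G$ is $K_r$-free, then by \eqref{eq:gap} it dominates at most $M-b/2$ elements, whereas $(1-\eps_0)t\ge M-b/4$.
\end{proof}

\subsection{The Range $\eps\le1/k$}\label{sec:small}

\begin{lemma}[equality gadget]\label{lem:gadget}
Let $q\ge160$, $d\ge2$ and $2\le p\le q^{d/12}$ be integers. In time $(pq)^{O(1)}$ one can sample sets $A_x,A'_x$, for $x\in[p]$, of a common size $s$ and with $A_x\cap A'_x=\emptyset$, such that the following hold with probability at least $0.9$.
\begin{enumerate}
\item[(a)] Every other pair among the $2p$ sets shares at least $s/(2q)$ elements.
\item[(b)] Any disjoint union of copies of their incidence graph and of isolated vertices is $K_{d,d}$-free and has depth at most $d$.
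\end{enumerate}
\end{lemma}

\begin{proof}
If $d<12$, then $p\le q$. For each pair of sets that must intersect, create one element that belongs to just these two sets. Then $s=2p-2$, which gives (a). Any two sets share at most one element, which gives (b) by Observation~\ref{obs:depth}(c).

If $d\ge12$, put $g=\lfloor d/2\rfloor\ge6$ and $s=40pq$. Note that $p\le q^{g/4}$. Choose independent uniform functions $f_x:[s]\to\mathbb Z_q$. Let $A_x$ and $A'_x$ be the graphs of $f_x$ and $f_x+1$, as subsets of $[s]\times\mathbb Z_q$. For sets with different indices, the size of the intersection is binomial with mean $s/q$. So (a) fails with probability at most $2p^2e^{-5p}<1/20$. The sets in a $K_{g,g}$ must have distinct indices, so the expected number of copies of $K_{g,g}$ is at most
\[
(2p)^g(sq)^gq^{-g^2}=(80p^2q^{2-g})^g\le(80/q)^g<1/20 .
\]
If there is none, then (b) follows from Observation~\ref{obs:depth}(b).
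\end{proof}

We use the usual grid encoding of \textsc{Clique}~\cite{Marx07}, on a torus. The \emph{cells} are the pairs $(i,j)\in\mathbb Z_r^2$. From $(i,j)$ there is a \emph{row arc} to $(i,j+1)$ and a \emph{column arc} to $(i+1,j)$. The cell $(i,j)$ has one \emph{hub} for each pair $(u,v)\in V(G)^2$ such that $u=v$ if $i=j$, and $uv\in E(G)$ if $i\ne j$. This hub \emph{shows} $u$ on the two row arcs at its cell and $v$ on the two column arcs. A choice of one hub per cell is \emph{consistent} if the two ends of every arc show the same vertex. In that case $u$ depends only on the row, $v$ depends only on the column, and the diagonal identifies them. So a consistent choice exists if and only if $G$ has an $r$-clique.

\begin{lemma}\label{lem:small}
If \eqref{eq:range} holds and $\eps\le1/k$, we can construct an instance with budget $k'\le k$ that has the following properties with probability at least $0.9$. It is $K_{d,d}$-free and has depth at most $d$. If $G$ has an $r$-clique, it is a yes-instance. Otherwise, no connected set of size at most $k'$ dominates $(1-\eps)t$ blue vertices.
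\end{lemma}

\begin{proof}
\emph{Construction.}
Put
\[
L=\lfloor k/(5r^2)\rfloor,\qquad q=\lfloor1/(20r^2\eps)\rfloor,\qquad p=4\lceil n^{4/L}\rceil .
\]
Lemma~\ref{lem:hash} gives $h_1,\dots,h_L:V(G)\to[p]$ under which any two vertices collide at most $L/2$ times. Since $1/\eps\ge k\ge\lambda^2$, for large $\lambda$ we have $q\ge\eps^{-1/2}\ge\lambda$, and hence $\log(k/\eps)\le4\log q$. Then \eqref{eq:range} gives $q\le n$, $p\le8n$, and
\[
\log p\le3+\frac{40r^2\log n}{k}\le3+\frac{160r^2}{\lambda}\,d\log q\le\frac d{12}\log q .
\]
So Lemma~\ref{lem:gadget} applies. Sample one gadget, and assume that it satisfies (a) and (b).

The graph $\gcov$ has a separate copy of this gadget for each arc $e$ and each $z\in[L]$, with the sets as red vertices. The hubs are further red vertices, with empty neighborhoods. In $\gcon$ the hubs form a clique. A hub showing $u$ on $e$ is also joined to one set in each copy $(e,z)$: to $A_{h_z(u)}$ if its cell is the tail of $e$, and to $A'_{h_z(u)}$ if it is the head. There are no other edges. Thus each hub is adjacent to $4L$ sets. Put $k'=r^2(1+4L)\le k$ and $t=4r^2Ls$.

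\smallskip\noindent\emph{Completeness.}
Take a consistent choice of hubs and all sets adjacent to them. In each copy these sets are a disjoint pair $A_x,A'_x$, so together they dominate $t$ elements.

\smallskip\noindent\emph{Soundness.}
Let $S$ be connected, with $|S|\le k'$ and $|N(S)|\ge(1-\eps)t$. Since $\eps t<s$, it contains at least $4r^2L$ sets, and so at most $r^2$ hubs. Each of these sets is adjacent to a hub of $S$. It follows that $S$ consists of exactly $r^2$ hubs and all sets adjacent to them, and that no set is adjacent to two of these hubs.

Suppose that two of the hubs lie in the same cell, or show different vertices at the two ends of an arc. Then in at least $L/2$ copies, $S$ contains two sets that share at least $s/(2q)$ elements. Hence
\[
|N(S)|\le t-\frac{Ls}{4q}=\Bigl(1-\frac1{16r^2q}\Bigr)t<(1-\eps)t,
\]
a contradiction. So the hubs form a consistent choice, and $G$ has an $r$-clique.
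\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

By the Clique Hypothesis, there is $r\ge3$ for which $r$-\textsc{Clique} has no bounded-error algorithm with running time $O(n^{c_0c+1})$. Fix $\lambda$ large enough for Lemmas~\ref{lem:large} and~\ref{lem:small}, take $\eps_0$ from Lemma~\ref{lem:large}, and put $k_0=\lambda^2$ and $\delta=1/(3\lambda)$.

Suppose that some regime has an algorithm as in (i). Given a large graph $G$, take the term of the regime with index $\lceil\lambda\log n\rceil$. It satisfies \eqref{eq:range}, so $(k/\eps)^{\delta dk}\le n$. Apply Lemma~\ref{lem:large} if $\eps>1/k$, and Lemma~\ref{lem:small} otherwise. Run the algorithm on the resulting instance, stopping it at its time bound, and accept if it returns a valid approximate solution. This decides $r$-\textsc{Clique} with bounded error in time $O(n^{c_0c+1})$, a contradiction.

For (ii), the same argument uses only Lemma~\ref{lem:small}. For (iii), use a regime in which $d$ and $\eps=\eps_0$ are fixed and $k$ grows. Then Lemma~\ref{lem:large} applies for large $n$, and an $(\alpha,1)$-approximation distinguishes its two cases. \qed

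\subsection{Bounded VC-dimension Does Not Suffice}

\begin{proposition}\label{prop:vc}
Assume the Clique Hypothesis. For no function $f$ is there a $(1,1-\eps)$-approximation with running time $f(k)\,\eps^{-f(k)}|\cI|^{O(1)}$, even when $\gcon$ is complete and $\{N(v):v\in R\}$ has VC-dimension at most $9$.
\end{proposition}

\begin{proof}
Identify the vertices of $G$ with binary strings of length $b=\lceil\log n\rceil$. Let $A_u$ be the set of nonempty prefixes of $u$, and obtain $A'_u$ by flipping the last bit of each prefix. Then $A_u\cap A'_v=\emptyset$ if and only if $u=v$.

The blue vertices are the cells and, for each arc, a copy of the set of strings of length at most $b$. The red vertices are the hubs. A hub dominates its cell. If it shows $u$ on $e$, it also dominates, in the copy for $e$, the set $A_u$ if it is at the tail and $A'_u$ if it is at the head. Each hub has $4b+1$ neighbors. So $k=r^2$ hubs dominate $t=r^2(4b+1)$ vertices exactly when they form a consistent choice. With $\eps=1/(2t)$, the assumed algorithm decides $r$-\textsc{Clique} in time $O(n^c)$ with $c$ independent of $r$.

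It remains to bound the VC-dimension. On $z$ strings of one copy, the sets $A_u$ have at most $z$ nonempty traces, since a trace is determined by its longest member. The same bound holds for the sets $A'_u$, since flipping last bits is a bijection. If the $z$ strings are shattered, then $2^z\le2z+1$, so $z\le2$. A shattered set lies in the neighborhood of one hub, so it has at most $4\cdot2+1$ elements.
\end{proof}

\subsection{Biclique-free Instances with Fixed Accuracy}

Let $\mathrm{is}(H)$ denote the independence number of $H$.

\begin{proposition}\label{prop:is}
For every $0<\gamma<1$ there are $\eps,D>0$ with the following property. Fix $d\ge4$ and $\delta>0$. Suppose that $K_{d,d}$-free instances with complete $\gcon$ have a $(1+\eps,1-\eps)$-approximation with running time $k^{\delta dk}|\cI|^{O(1)}$. Then, given an integer $a$ and an $M$-vertex graph $H$ of maximum degree at most $3$, one can distinguish $\mathrm{is}(H)\ge a$ from $\mathrm{is}(H)\le(1-\gamma)a$ in randomized time $2^{D\delta M}M^{O(1)}$.
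\end{proposition}

\begin{proof}
Since $\mathrm{is}(H)\ge M/4$, we may assume that $M/4\le a\le M$ and that $M$ is large. Apply Lemma~\ref{lem:tiles} to $H$ with $\eta=\gamma/16$, $g=\lceil d/3\rceil$ and $s=\lfloor\frac12\beta g\log M\rfloor$. Its conditions hold because $M/s\ge\sqrt M$, and it takes polynomial time.

For each vertex $v$, let $E_v$ be its set of incident edges, padded with private elements to size three. The red vertices are the tiles, with $N(F)=\bigcup_{v\in F}E_v$. Two tiles have at most $3(g-1)<d$ common neighbors, so $\gcov$ is $K_{d,d}$-free. Put $k=\lfloor(1-\gamma/4)a/s\rfloor$, $t=3ks$ and $\eps=\gamma/11$. Then $ks\ge(1-\gamma/2)a$ and $dk\log k\le DM$, where $D=12/\beta$.

Suppose that Lemma~\ref{lem:tiles}(b) holds. From an independent set of size $a$ we can remove $k$ disjoint tiles in turn, because at least $\gamma a/4\ge\eta M$ vertices always remain. These tiles dominate $t$ elements.

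Now suppose that $\mathrm{is}(H)\le(1-\gamma)a\le(1-\gamma/2)ks$. Let $W$ be the union of at most $(1+\eps)k$ tiles. The graph $H[W]$ has at least $|W|-\mathrm{is}(H)$ edges. So the tiles dominate at most $2|W|+\mathrm{is}(H)\le(3+2\eps-\gamma/2)ks<(1-\eps)t$ elements.
\end{proof}

Under Gap-ETH~\cite{Dinur,MR}, Proposition~\ref{prop:is} would give a $k^{\Omega(dk)}$ lower bound, even without connectivity. However, Gap-ETH implies ETH, and a recent preprint~\cite{CLZXL} describes ETH as refuted. We have not verified that claim. We state the proposition only as a reduction, and none of our results assumes ETH or Gap-ETH.

\section{Conclusion}

For coverage graphs of depth $d$, the optimal parameter dependence of \prob{} under the Clique Hypothesis is $(k/\eps)^{\Theta(dk)}$ when the coverage is approximated, and $k^{\Theta(dk)}$ when the solution size is approximated. The upper bounds improve both schemes of~\cite{Source} and extend them to weights and to a larger class.

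\paragraph{Future directions.}
\begin{itemize}
\item \textbf{Biclique-free instances with fixed accuracy.} Is dependence $k^{o(k)}$ possible on $K_{d,d}$-free instances when $d$ and $\eps$ are fixed? Theorem~\ref{thm:lower} does not exclude this, and Proposition~\ref{prop:is} shows what it would imply.
\item \textbf{Constants in the exponent.} Our upper and lower bounds agree only up to constant factors in the exponent. What are the right constants?
\end{itemize}

\end{document}
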